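\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\title[Hearing a quantum graph from its standing waves]
{Hearing the shape of a quantum graph\\ from the masses of its standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact metric graph is determined, up to isometry, by the
masses of the real standing waves of the focusing cubic nonlinear
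Schr\"odinger equation at any unbounded set of frequencies. Nothing is assumed
about cycles, loops or edge lengths, in contrast with the linear theory, where
non-isometric isospectral graphs exist. By matching the Dirichlet-to-Neumann
manifolds of the edges, we construct states that carry a different train of
solitons on every edge. The exponentially small corrections to their mass
encode the edge lengths and the incidence matrix. A counting argument shows
that no other graph can reproduce all of these masses.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an inverse problem for the stationary focusing cubic
nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
  -\Phi''+\mu^2\Phi=2\Phi^3,\qquad \mu>0,
\end{equation}
on a metric graph $\Gamma$. All graphs are connected and have finitely many
edges, of finite lengths $\ell_e$. Loops and multiple edges are allowed.
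Solutions are real and satisfy the Kirchhoff conditions: they are continuous,
and their outgoing derivatives add up to zero at every vertex. Vertices of
degree two do not affect \eqref{nls}, so we erase them, keeping one if $\Gamma$
is a circle. We write $J$ for the number of edges and $V$ for the number of
vertices.

A solution of \eqref{nls} gives a standing wave $e^{i\mu^2t}\Phi$ of the NLS
equation, with mass $\cQ(\Phi)=\int_\Gamma\Phi^2\,dx$. We call
\[
  \fM_\Gamma(\mu)=\{\cQ(\Phi):\ \Phi\text{ solves \eqref{nls} on }\Gamma\}
\]
the \emph{mass spectrum}. It is a bare set of numbers, without multiplicities
or labels. Plotted against the frequency, these sets form the bifurcation
diagram, or the spectral curves \cite{GW,BGK}, which replace the eigenvalues of
the Laplacian in the nonlinear theory.

Kac's question \cite{Kac}, whether a shape can be recovered from its spectrum,
has a negative answer for the Laplacian on metric graphs \cite{vB,GS,BPB}. The
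positive results of \cite{GS,KN} need rationally independent edge lengths. Much
work has gone into finding richer data that remove the ambiguity. Nodal counts
do not suffice \cite{OB,JJ}, and neither do scattering data \cite{KS,BSS}. The
Bloch spectrum is known to determine planar 3-connected graphs \cite{Rue}, and
boundary spectral data determine trees \cite{Bel}. Nonlinearity is known to
help in other inverse problems \cite{KLU}, so one may ask whether it removes
the obstruction on general graphs. Our main result shows that it does.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be compact connected metric graphs. If
$\fM_\Gamma(\mu)=\fM_{\Gamma'}(\mu)$ for an unbounded set of $\mu>0$, then
$\Gamma$ and $\Gamma'$ are isometric.
\end{theorem}

Equivalently, any two non-isometric graphs are told apart by their mass spectra
at each single sufficiently large frequency.

\begin{remark}
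The theorem is stated for real solutions on compact graphs. We do not treat
half-lines or complex solutions. We also give no bound on how large the
frequency must be for a given pair of graphs.
\end{remark}

The closest nonlinear result that we know is due to Avdonin, Lassas, Lu,
Nursultanov and Oksanen \cite{ALLNO}. They ask whether the
Dirichlet-to-Neumann (DtN) map of a semilinear wave equation determines a graph
and the coefficients on it. They prove that it does for trees, with data at all
but one of the boundary vertices. Their equation and data differ from ours, and
we do not recover coefficients. On the other hand, Theorem~\ref{thm:main}
covers all compact graphs, and Section~\ref{sec:wave} shows that the DtN map of
the wave equation cannot do so. We have not seen the question posed in terms of
$\fM_\Gamma$ before, and we know of no earlier uniqueness theorem for these
data.

The method comes from the work of Berkolaiko, Marzuola and Pelinovsky
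\cite{BMP}. They introduced the \emph{DtN manifold}, the set of Cauchy data of
all solutions on a part of the graph, and constructed solutions for large $\mu$
by intersecting such manifolds. For the state localized on an edge of length
$2\ell$ whose ends meet $N_\pm\ge2$ other edges, they found
\begin{equation}\label{bmp}
  \cQ=2\mu-16\sqrt{\frac{(N_--1)(N_+-1)}{(N_-+1)(N_++1)}}\;
  \mu^2\ell\,e^{-2\mu\ell}+O(\mu e^{-2\mu\ell}),
\end{equation}
and used the exponentially small term to rank the states by energy. We read
\eqref{bmp} in the opposite direction, as a measurement of the graph. Related
constructions have produced positive states localized on several edges
\cite{KP}, states peaked at vertices \cite{CDPS}, and solutions made of
periodic waves on particular graphs \cite{NRS}.

Formula \eqref{bmp} reveals one edge length, but it cannot distinguish edges of
equal length or tell how they are joined. Two further steps are needed. First,
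we place a different, large number of solitons on every edge. Each edge then
contributes its own exponential to the mass, and the exponents satisfy a linear
system that contains the incidence matrix of $\Gamma$. Second, we must exclude
that some degenerate solution on $\Gamma'$ has the same mass. We do not
classify degenerate solutions. We show instead that they produce too few
masses.

Section~\ref{sec:dtn} describes the DtN manifold of a long edge and the
matching at a vertex. Section~\ref{sec:trains} expands the mass of soliton
trains and constructs the states that we need. Section~\ref{sec:read} contains
a comparison lemma, the counting argument and the proof of
Theorem~\ref{thm:main}. Examples are given in Section~\ref{sec:ex}.
Appendix~\ref{app:phase} proves the phase plane estimates, and
Appendix~\ref{app:omin} proves a uniform finiteness statement.

\section{Dirichlet-to-Neumann manifolds of long edges}\label{sec:dtn}

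\subsection{The phase plane}

Let $\Gamma_\mu$ be the graph with edge lengths $\mu\ell_e$, and put
$\Phi(x)=\mu u(\mu x)$. Then
\begin{equation}\label{ode}
  u''=u-2u^3\quad\text{on }\Gamma_\mu,\qquad
  \cQ(\Phi)=\mu M,\qquad M:=\int_{\Gamma_\mu}u^2 .
\end{equation}
The Hamiltonian $h=(u')^2-u^2+u^4$ has a constant value $h_e$ on each edge. The
closed orbits of \eqref{ode} are the sign-changing cnoidal waves, with $h>0$,
and the sign-definite dnoidal waves, with $-1/4<h<0$. The remaining orbits are
equilibria and the two solitons.

A \emph{peak} of a periodic wave is a local maximum of $|u|$. Let $T(h)$ be the
distance between consecutive peaks. Then $u^2$ is $T$-periodic and $u$ is
$2T$-periodic. For a point $(p,q)=(u,u')$ on a closed orbit, let
$\tau(p,q)\in[0,T/2]$ be the distance to the nearest peak.

\begin{lemma}\label{lem:phase}
The following estimates hold on closed orbits.
\begin{itemize}
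\item[(a)] As $\varepsilon=|p|+|q|\to0$, we have
  $\tau=\log(4/\varepsilon)+O(\varepsilon^{2/3})$.
\item[(b)] As $(|p|,q)\to(1,0)$, we have $\tau=|q|(1+O(\delta))$ with
  $\delta=|h|+q^2$. Moreover, $|u|=1+O(\delta)$ between this point and the
  nearest peak.
\item[(c)] As $h\to0$, with the integral starting at a peak,
  \[
    T(h)=\log\frac{16}{|h|}+O(|h|^{1/3}),\qquad
    \int_0^{T/2}u^4=\frac23+\frac h2+O(|h|^{4/3}).
  \]
\item[(d)] If $T(h)\to\infty$, then $h\to0$. There is $M_0>0$ such that
  $\int_0^Tu^2\ge M_0$ on every closed orbit.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:phase}. From now on we write
\[
  s_e=\log(16/|h_e|).
\]

\subsection{The DtN manifold of an edge}

Every edge has two \emph{ends}, which lie at the same vertex if the edge is a
loop. At an end, let $p$ be the value of $u$ and $q$ its outgoing derivative.
Put $\sigma=\operatorname{sign}(pq)$, with either sign allowed if $pq=0$. The
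nearest peak lies at the signed distance $\sigma\tau$ into the edge. Hence a
periodic wave on $e$ satisfies
\begin{equation}\label{edge}
  \mu\ell_e=m_eT(h_e)+\sum_{\text{ends of }e}\sigma\,\tau(p,q)
\end{equation}
for some integer $m_e$.

Conversely, take two points $(p,q)$ with $p>0$ on a closed orbit of level
$h_e$, and suppose that \eqref{edge} holds with $m_e$ even. Then they are the
data of a solution on $e$, since positive peaks recur after the distance $2T$.
Thus \eqref{edge} describes the periodic part of the DtN manifold of the edge.

\subsection{Matching at a vertex}

Consider a sequence of solutions on $\Gamma_\mu$, with $\mu\to\infty$, which
are periodic waves on all edges. Number the edges $1,\dots,J$ and assume that
\begin{equation}\label{hier}
  h_1\to0,\qquad x_e:=|h_{e+1}/h_e|\to0\quad(1\le e<J).
\end{equation}
Put $x_J=0$. We pass to a subsequence along which all signs and all
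alternatives below are fixed.

The two outgoing derivatives on a loop have the same modulus. If their sum is
zero, we call the loop \emph{transparent}. It then drops out of the Kirchhoff
condition, and its length is an integer multiple of $T(h_e)$. For such a loop
we use \eqref{edge} without the sum. All other edges, and their ends, are
\emph{active}. The \emph{leader} $g(w)$ of a vertex $w$ is the active edge at
$w$ with the smallest number, if there is one.

\begin{lemma}\label{lem:vertex}
Let $w$ be a vertex with leader $g$. Along a subsequence, either $u(w)\to0$, in
which case $w$ is called \emph{low}, or $|u(w)|\to1$, in which case $w$ is
called \emph{high}. In both cases $q^2=O(|h_g|)$ at the active ends at $w$. If
$w$ is low, then $p^2=O(|h_g|)$ and
\begin{align}
  \tau&=\tfrac12s_g+C+\sum_{f>g}b_f\frac{h_f}{h_g}+O(x_g^2+|h_g|^{1/3})
  &&\text{at the ends of $g$ at $w$},\label{own}\\
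  \tau&=\tfrac12s_g+\tilde C+O(x_g+|h_g|^{1/3})
  &&\text{at the other active ends at $w$}.\label{weak}
\end{align}
The numbers $C,\tilde C,b_f$ do not depend on $\mu$, and they are bounded in
terms of the degree of $w$.
\end{lemma}

\begin{proof}
Let $p=u(w)$ and $t=p^2-p^4$, so that $q^2=t+h_e$ at an end of $e$. Suppose
first that $g$ is the only active edge at $w$. Then $g$ is not a loop, $q=0$
and $t=-h_g$. The assertions follow from Lemma~\ref{lem:phase}(a).

Otherwise, let $\nu\in\{1,2\}$ be the number of ends of $g$ at $w$, and let $i$
run over the other active ends. The Kirchhoff condition reads
\begin{equation}\label{kirch}
  \nu\sqrt{t+h_g}=\sum_i\epsilon_i\sqrt{t+h_i},\qquad\epsilon_i=\pm1 .
\end{equation}
Put $j=\sum_i\epsilon_i$. We have $t\ge-h_i=o(|h_g|)$. If $t/h_g\to0$, the left
side of \eqref{kirch} dominates the right side, which is impossible. If
$t/|h_g|\to\infty$, then
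\[
  (\nu-j)\sqrt t+\frac{\nu h_g(1+o(1))}{2\sqrt t}=0,
\]
which is impossible both for $j=\nu$ and for $j\ne\nu$. Hence $t$ is positive
and comparable to $|h_g|$. This gives the alternative for $p$ and the bounds on
$p$ and $q$.

Expanding the right side of \eqref{kirch}, and then squaring, we obtain
\begin{align*}
  \nu|q_g|&=\sqrt t\,\Bigl(j+\sum_i\frac{\epsilon_ih_i}{2t}+O(x_g^2)\Bigr),\\
  (j^2-\nu^2)\,t&=\nu^2h_g-j\sum_i\epsilon_ih_i+O(x_g^2|h_g|),
\end{align*}
where $q_g$ is the outgoing derivative on $g$. In particular, $j\ge0$ and
$j\ne\nu$. At a low vertex $|p|=\sqrt t\,(1+O(|h_g|))$, and
$|q|=\sqrt t\,(1+O(x_g))$ at the ends $i$. Substitution into
Lemma~\ref{lem:phase}(a) yields \eqref{own} and \eqref{weak}.
\end{proof}

\section{Soliton trains on all edges}\label{sec:trains}

\subsection{The mass of a regular train}

\begin{definition}
The \emph{type} of a solution on $\Gamma_\mu$ is the vector $n\in\Z_{\ge0}^J$
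with $n_e=\lfloor\mu\ell_e/(2T(h_e))\rfloor$ if the solution is a nonconstant
periodic wave on $e$, and $n_e=0$ otherwise. A type is \emph{$k$-regular} if
$n_e\ge\sqrt k$ for all $e$ and the intervals $[n_e/\ell_e,(n_e+1)/\ell_e]$ are
pairwise disjoint.
\end{definition}

For $0<\lambda_1<\dots<\lambda_J$ put
\[
  R_\lambda(\mu)=e^{-4\mu\lambda_1/3}
  +\sum_{e=2}^Je^{-\mu(2\lambda_e-\lambda_{e-1})}.
\]

\begin{theorem}\label{thm:mass}
Let $k$ be large, depending only on $\Gamma$. Consider a sequence of solutions
on $\Gamma_\mu$, with $\mu\to\infty$, of a fixed $k$-regular type. After
numbering the edges suitably and passing to a subsequence, \eqref{hier} holds
and $s_e/\mu\to\lambda_e$, where $0<\lambda_1<\dots<\lambda_J$. The exponents
satisfy
\begin{equation}\label{lin}
  \ell_e=m_e\lambda_e+\frac12\sum\sigma\lambda_{g(w)},\qquad m_e\in\Z,
\end{equation}
where the sum is over the active ends of $e$ that lie at low vertices $w$.
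Furthermore,
\begin{equation}\label{mass}
  M=K+\sum_{e=1}^J(\alpha_e\mu+\beta_e)e^{-\mu\lambda_e}+O(\mu R_\lambda),
  \qquad |\alpha_e|=8\ell_e\bigl(1+O(k^{-1/2})\bigr).
\end{equation}
The numbers $K,\alpha_e,\beta_e$ do not depend on $\mu$, and the constant in
$O(k^{-1/2})$ depends only on $\Gamma$.
\end{theorem}

\begin{proof}
By the definition of the type,
\begin{equation}\label{interval}
  \frac{2n_e}{\ell_e}\le\frac{\mu}{T(h_e)}\le\frac{2n_e+2}{\ell_e}.
\end{equation}
Lemma~\ref{lem:phase}(c),(d) show that $h_e\to0$ and $T(h_e)=s_e+o(1)$. The
intervals in \eqref{interval} are disjoint, so \eqref{hier} holds for a
suitable numbering. The integers in \eqref{edge} satisfy $|m_e-2n_e|\le3$, and
we may assume that they are fixed.

\emph{Step 1: the Hamiltonians.} Write the right side of \eqref{lin} as
$(\sA\lambda)_e$. Since $g(w)\le e$ for every active edge $e$ at $w$, the
matrix $\sA$ is lower triangular. Its diagonal entries are at least
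$2\sqrt k-4$, and its other entries are at most $1$ in modulus. Put
$\rho_e=|h_1|^{1/3}+x_1+\dots+x_e$ for $0\le e\le J$. At a high vertex
$\tau=O(|h_1|^{1/2})$ by Lemma~\ref{lem:phase}(b). Thus \eqref{edge},
\eqref{own} and \eqref{weak} give
\[
  \mu\ell_e=(\sA s)_e+C_e+\sum_{f>e}b_{ef}\frac{h_f}{h_e}
  +O(x_e^2+\rho_{e-1}),
\]
with $C_e$ and $b_{ef}$ bounded in terms of $\Gamma$. Define
\[
  \lambda=\sA^{-1}\ell,\qquad c=\sA^{-1}(C_e)_e=O(k^{-1/2}),\qquad
  y=s-\mu\lambda+c.
\]
Induction on $e$ gives $y_e=O(\rho_e)$. Hence $s/\mu\to\lambda$, which proves
\eqref{lin}, and the $\lambda_e$ are positive and distinct by \eqref{interval}.
Using $y_f=O(\rho_{e-1})$ for $f<e$, we also get
\[
  y_e=-\sum_{f>e}\sB_{ef}\frac{h_f}{h_e}+O(x_e^2+\rho_{e-1}),
  \qquad \sB_{ef}=\frac{b_{ef}}{\sA_{ee}}=O(k^{-1/2}).
\]

Put $\zeta_e=e^{-\mu\lambda_e}$. The definition of $y$ says that
$h_ee^{y_e}=\pm16e^{c_e}\zeta_e$. In particular, $|h_e|$ is comparable to
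$\zeta_e$. Each of the quantities $\zeta_ex_e^2$, $\zeta_e|h_1|^{1/3}$ and
$\zeta_ex_f$ with $f<e$ is $O(R_\lambda)$, the last one because
$\zeta_ex_f=O(\zeta_{f+1}^2/\zeta_f)$. Expanding $e^{y_e}$, we conclude that
\begin{equation}\label{hexp}
  h_e-\sum_{f>e}\sB_{ef}h_f=\pm16e^{c_e}\zeta_e+O(R_\lambda).
\end{equation}

\emph{Step 2: the mass.} Multiplying \eqref{ode} by $u$ and using the Kirchhoff
conditions, we have $\int(u')^2+\int u^2=2\int u^4$. Integrating the
Hamiltonian, we have $\int(u')^2-\int u^2+\int u^4=\mu\sum_e\ell_eh_e$.
Therefore
\begin{equation}\label{virial}
  M=\frac32\int_{\Gamma_\mu}u^4-\frac\mu2\sum_e\ell_eh_e .
\end{equation}

We split the integral of $u^4$ over $e$ as in \eqref{edge}. It consists of
$2m_e$ integrals over intervals of length $T/2$ starting at a peak and, for
each active end, $\sigma$ times the integral from that end to its nearest peak.
At a low vertex, the last integral differs from the one over length $T/2$ by at
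most $p^4T=O(\mu h_1^2)$. At a high vertex, Lemma~\ref{lem:phase}(b) shows that
the signed integral equals $\operatorname{sign}(p)\,q+O(|h_1|^{3/2})$, and the
terms $\operatorname{sign}(p)\,q$ cancel by the Kirchhoff condition. Put
$K_e=2m_e+\sum\sigma$, with the sum as in \eqref{lin}. Then \eqref{virial} and
Lemma~\ref{lem:phase}(c) give
\[
  M=\sum_eK_e+\sum_e\Bigl(\frac34K_e-\frac12\mu\ell_e\Bigr)h_e
  +O(|h_1|^{4/3}).
\]
Solving \eqref{hexp} for $h$ and substituting, we obtain \eqref{mass} with
\[
  \alpha_f=\mp8e^{c_f}\sum_e\ell_e\bigl[(I-\sB)^{-1}\bigr]_{ef}.
\]
Since $c$ and $\sB$ are $O(k^{-1/2})$, the estimate of $\alpha_f$ follows.
\end{proof}

\subsection{Trains adapted to a spanning tree}\label{sec:tree}

Choose a vertex $r$, the \emph{root}. If $\Gamma$ has a leaf (a vertex of
degree one), we require $r$ to be a leaf. Choose a spanning tree. Number the
tree edges first, so that each comes after the tree edges between it and $r$,
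and number the remaining edges afterwards.

Let $g(w)$ be the first edge at $w$. For $w\ne r$, this is the tree edge that
leads from $w$ towards $r$. Hence \emph{the edges $g(w)$, $w\ne r$, are
distinct and are not loops}. At $w\ne r$, assign $\sigma=+1$ to the end of
$g(w)$ and $\sigma=-1$ to all other ends. For a vector $m$ of positive even
integers, define $\lambda=\lambda(m)$ by the triangular system
\begin{equation}\label{ours}
  \ell_e=m_e\lambda_e+\frac12
  \sum_{\text{ends of $e$ at }w\ne r}\sigma\lambda_{g(w)}.
\end{equation}

\begin{theorem}\label{thm:exist}
Suppose that $\min_em_e$ is large, depending only on $\Gamma$, and that
$0<\lambda_1<\dots<\lambda_J$. Then for every large $\mu$ there is a solution
$u_m$ on $\Gamma_\mu$ with $|s_e-\mu\lambda_e|\le1$ for all $e$.
\end{theorem}

\begin{proof}
If $V=1$, all edges are loops. Choose a small $h_e>0$ with
$m_eT(h_e)=\mu\ell_e$, and place on $e$ a cnoidal wave that vanishes at the
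vertex. Every loop is transparent, so this is a solution.

Let $V\ge2$. For $s$ in the cube $|s_e-\mu\lambda_e|\le1$, put
$h_e=-16e^{-s_e}$ if $e$ ends at a leaf other than $r$, and $h_e=16e^{-s_e}$
otherwise. We first choose data at the vertices that satisfy the Kirchhoff
conditions.

Let $w$ have degree $d\ge3$. Then $g=g(w)$ is not a loop, and $h_g>0$ by the
choice of $r$. Consider
\[
  \sqrt{t+h_g}=\sum_i\sqrt{t+h_i},
\]
where $i$ runs over the other $d-1$ ends at $w$. For large $\mu$, the left side
minus the right side is strictly decreasing on $[h_g/d^2,h_g]$ and changes sign
there. Hence there is a unique root $t$ in this interval, and it is continuous
in $s$. Put $q=\sqrt{t+h_g}$ at the end of $g$, and $q=-\sqrt{t+h_i}$ at the
other ends. At a leaf $w$, put $t=-h_{g(w)}$ and $q=0$.

Let $p$ be the positive solution of $p^2-p^4=t$ that is close to $1$ if $w=r$
and close to $0$ if $w\ne r$. The latter exists because $t>0$ for $w\ne r$. The
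data at both ends of $e$ now lie on the closed orbit of level $h_e$ that meets
$\{p>0\}$. It remains to solve \eqref{edge}.

Let $F_e(s)$ be the right side of \eqref{edge} minus its left side. At $w\ne r$
the quantity $|p|+|q|$ is comparable to $|h_{g(w)}|^{1/2}$, with constants that
depend only on the degree. At $r$ we have $\tau\to0$. By Lemma~\ref{lem:phase}
and \eqref{ours},
\[
  |F_e(s)-m_e(s_e-\mu\lambda_e)|\le C
\]
on the cube for all large $\mu$, where $C$ depends only on $\Gamma$. If
$m_e>C$, then $F_e$ is positive on the face $s_e=\mu\lambda_e+1$ and negative
on the opposite face. The Poincar\'e--Miranda theorem gives a zero of $F$. As
the $m_e$ are even, this zero defines a solution on $\Gamma_\mu$.
\end{proof}

\section{Reading the graph from the masses}\label{sec:read}

\subsection{Comparison of two expansions}

Let $\cU$ be the set of $\lambda\in\R^J$ such that
\begin{equation}\label{cone}
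  0<\lambda_1<\dots<\lambda_J<\tfrac43\lambda_1,\qquad
  2\lambda_e-\lambda_{e-1}>\lambda_J\quad(2\le e\le J),
\end{equation}
and
\begin{equation}\label{norel}
  a\cdot\lambda\ne0\quad\text{for all }a\in\Z^J\setminus\{0\}
  \text{ with }\max_e|a_e|\le8 .
\end{equation}
The vector $\lambda_e=1-3^{-e-1}$ satisfies \eqref{cone}, and \eqref{norel}
removes finitely many hyperplanes. Thus $\cU$ is a nonempty open cone.
Condition \eqref{cone} makes the remainder in \eqref{mass} smaller than every
displayed term.

\begin{lemma}\label{lem:compare}
Let $M$ and $M'$ have expansions of the form \eqref{mass}, each with $J$ terms,
along a sequence $\mu\to\infty$. Assume that all $\alpha_e,\alpha'_e$ are
nonzero, that $\lambda\in\cU$, and that $0<\lambda'_1<\dots<\lambda'_J$. If
$M=M'$ along the sequence, then $\lambda'=\lambda$ and $\alpha'=\alpha$.
\end{lemma}

\begin{proof}
Letting $\mu\to\infty$ gives $K=K'$. Suppose that the terms with indices $e<f$
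coincide, and put $\lambda_*=\min(\lambda_f,\lambda'_f)\le\lambda_J$. All
exponents in $R_\lambda$ exceed $\lambda_*$ by \eqref{cone}.

The same is true of $R_{\lambda'}$. Indeed, for $e<f$ we have
$2\lambda'_e-\lambda'_{e-1}=2\lambda_e-\lambda_{e-1}>\lambda_J$. For $e\ge f$
we have $2\lambda'_e-\lambda'_{e-1}>\lambda'_e\ge\lambda_*$. Finally,
$\frac43\lambda'_1$ exceeds $\lambda'_f$ if $f=1$, and equals
$\frac43\lambda_1>\lambda_J$ if $f>1$.

Multiplying $M-M'=0$ by $e^{\mu\lambda_*}$, we find
\[
  (\alpha_f\mu+\beta_f)e^{-\mu(\lambda_f-\lambda_*)}
  -(\alpha'_f\mu+\beta'_f)e^{-\mu(\lambda'_f-\lambda_*)}\to0 .
\]
This forces $\lambda_f=\lambda'_f$, $\alpha_f=\alpha'_f$ and
$\beta_f=\beta'_f$, and completes the induction.
\end{proof}

\subsection{Counting the masses}

The next lemma is proved in Appendix~\ref{app:omin}. It requires no
nondegeneracy of the solutions.

\begin{lemma}\label{lem:finite}
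For every graph there is a constant $C_*$ with the following property. For
every type $n$ and all but finitely many $\mu$, the solutions of type $n$ have
at most $C_*$ different masses.
\end{lemma}

The exceptional values of $\mu$ may depend on $n$, but $C_*$ does not. Primed
symbols below refer to $\Gamma'$, and $[e]$ is the $e$-th standard basis vector
of $\Z^J$.

\begin{proposition}\label{prop:key}
Suppose that $\fM_\Gamma(\mu)=\fM_{\Gamma'}(\mu)$ for an unbounded set of
$\mu$, and that $J'\le J$. Then $J'=J$. Moreover, fix a root and a numbering of
$\Gamma$ as in Section~\ref{sec:tree}. Then there is a sequence of solutions on
$\Gamma'_\mu$ as in Theorem~\ref{thm:mass} such that, for the numbering given
by that theorem and for every $e$, we have $\ell'_e=\ell_e$ and
\begin{equation}\label{key}
  2m_e[e]+\sum_{\substack{\text{ends of $e$}\\ \text{at }w\ne r}}
  \sigma\,[g(w)]
  =2m'_e[e]+\sum_{\substack{\text{active ends of $e$ in $\Gamma'$}\\
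  \text{at low vertices }w'}}\sigma'\,[g'(w')]
\end{equation}
with some integers $m_e,m'_e$.
\end{proposition}

\begin{proof}
Choose a closed box $\mathcal C\subset(0,\infty)^J$ of positive volume such
that $(\ell_e/\xi_e)_e\in\cU$ for all $\xi\in\mathcal C$. For large $k$, let
$\mathcal K$ be the set of vectors of even integers in $k\mathcal C$. It has at
least $ck^J$ elements. Here and below, $c$ and $C$ are positive constants
independent of $k$. We fix $k$ large enough for the finitely many requirements
that follow, and only then let $\mu\to\infty$ in the given set.

For $m\in\mathcal K$, system \eqref{ours} gives
$k\lambda_e(m)=k\ell_e/m_e+O(1/k)$. Hence $\lambda(m)\in\cU$, and
Theorem~\ref{thm:exist} provides the solutions $u_m$. Their types satisfy
$2n_e/\ell_e=1/\lambda_e+O(1)$, while the numbers $1/\lambda_e$ are at least
$ck$ in size and at least $ck$ apart. So these types are $k$-regular. Along a
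subsequence, the mass $M_m$ of each $u_m$ has an expansion \eqref{mass} with
the exponents $\lambda(m)$, and $M_m\le Ck$.

By \eqref{ours}, the vector $\lambda(m)$ determines $m$. Lemma~\ref{lem:compare}
therefore shows that the masses $M_m$, $m\in\mathcal K$, are pairwise distinct
for large $\mu$.

By assumption, each $M_m$ is the mass of a solution on $\Gamma'_\mu$. Its type
satisfies $n'_e\le M_m/(2M_0)\le Ck$ by Lemma~\ref{lem:phase}(d). There are at
most $Ck^{J'}$ such types. Lemma~\ref{lem:finite} gives $ck^J\le C_*Ck^{J'}$,
and hence $J'=J$.

Among these types, at most $Ck^{J-1/2}$ have a component smaller than
$\sqrt k$. At most $Ck^{J-1}$ have two intersecting intervals, because then one
component determines another up to a bounded number of choices. By
Lemma~\ref{lem:finite}, the types that are not $k$-regular account for at most
$C_*Ck^{J-1/2}<ck^J$ masses. Thus, for every large $\mu$ in our sequence, some
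$M_m$ is the mass of a solution on $\Gamma'_\mu$ of $k$-regular type. We pass
to a subsequence on which $m$ and this type are fixed.

Theorem~\ref{thm:mass} and Lemma~\ref{lem:compare} now give $\lambda'=\lambda$
and $\alpha'=\alpha$. By \eqref{mass}, $\ell'_e/\ell_e=1+O(k^{-1/2})$. There
are only finitely many ratios between an edge length of $\Gamma'$ and one of
$\Gamma$. So $\ell'_e=\ell_e$ if $k$ was chosen large enough.

Finally, subtract \eqref{lin} for $\Gamma'$ from \eqref{ours}. We obtain
$a\cdot\lambda=0$, where $a$ is the difference of the two sides of \eqref{key}.
Leaders of the ends of $e$ have numbers at most $e$, so both $m_e$ and $m'_e$
are within $1$ of $\ell_e/\lambda_e$. Hence $\max_f|a_f|\le8$, and
\eqref{norel} gives $a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Proposition~\ref{prop:key} first with $\Gamma$ being the graph that
has at least as many edges. This gives $J=J'$, so the proposition can be used
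in both directions.

\emph{Step 1: the vertices.} Identify the edges of $\Gamma$ and $\Gamma'$ by
their numbers. For a vertex $w\ne r$ of $\Gamma$, let $U_w$ be the set of low
vertices of $\Gamma'$ whose leader is $g(w)$. These sets are disjoint, since
the edges $g(w)$ are distinct. Let $U_r$ consist of all remaining vertices of
$\Gamma'$. We claim that, for every edge $e$ and every vertex $w$ of $\Gamma$,
\begin{equation}\label{parity}
  \#\{\text{ends of $e$ in $\Gamma$ at $w$}\}\equiv
  \#\{\text{ends of $e$ in $\Gamma'$ lying in $U_w$}\}\pmod2 .
\end{equation}
For $w\ne r$, this is the $g(w)$-th coordinate of \eqref{key} taken modulo $2$.
The transparent loops omitted in \eqref{key} contribute an even number of ends.
The case $w=r$ follows by summation, because every edge has two ends.

If $V\ge2$, every vertex of $\Gamma$ meets an edge that is not a loop, and
\eqref{parity} shows that every $U_w$ is nonempty. Hence $V'\ge V$, which is
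also true if $V=1$. Exchanging the graphs, we get $V'=V$. Consequently each
$U_w$ consists of one vertex $w'$, and $w\mapsto w'$ is a bijection. By
\eqref{parity}, an edge that joins distinct vertices $w_1,w_2$ in $\Gamma$
joins $w_1',w_2'$ in $\Gamma'$, and a loop of $\Gamma$ is a loop of $\Gamma'$.

\emph{Step 2: the loops.} Let $e$ be a loop of $\Gamma$ at $w\ne r$. Then
$g(w)\ne e$, and the $g(w)$-th coordinate on the left of \eqref{key} is $-2$.
So both ends of $e$ in $\Gamma'$ lie at $w'$. It follows that every loop of
$\Gamma'$ at $r'$ is a loop of $\Gamma$ at $r$.

We now use the freedom in the choice of the root. Exchanging the graphs if
necessary, choose $r$ to carry the smallest number of loops among all vertices
of both graphs. A leaf carries no loops, so this is compatible with the
requirement of Section~\ref{sec:tree}. Then $r'$ carries at least as many loops
as $r$, and hence every loop at $r$ is attached to $r'$ in $\Gamma'$.

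The bijections of vertices and edges thus preserve incidence. They preserve
lengths by Proposition~\ref{prop:key}. Therefore $\Gamma$ and $\Gamma'$ are
isometric. \qed

\section{Examples}\label{sec:ex}

\subsection{The theta graph and the dumbbell}

Both graphs have three edges and two vertices $r,w$ of degree three. Let edge
$1$ join $r$ to $w$. In both cases \eqref{ours} begins with
$\ell_1=(m_1+\frac12)\lambda_1$. For the theta graph it continues with
\[
  \ell_2=m_2\lambda_2-\tfrac12\lambda_1,\qquad
  \ell_3=m_3\lambda_3-\tfrac12\lambda_1 .
\]
For the dumbbell, with loop $2$ at $r$ and loop $3$ at $w$, it continues with
\[
  \ell_2=m_2\lambda_2,\qquad \ell_3=m_3\lambda_3-\lambda_1 .
\]
The coefficient of $\lambda_1$ records how many ends of an edge lie at $w$.
This remains true when all lengths are equal.

\subsection{Isospectral graphs}

Give length one to every edge of the Shrikhande graph and of the $4\times4$
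rook's graph. These are non-isomorphic strongly regular graphs with the same
parameters. Their adjacency matrices are cospectral, so their Kirchhoff
Laplacians are isospectral \cite{vB}. All edges also have the same length and
the same end degrees, so the terms displayed in \eqref{bmp} agree. By
Theorem~\ref{thm:main}, the two mass spectra nevertheless differ for every
large $\mu$.

\subsection{Graphs with the same nonlinear DtN map}\label{sec:wave}

Join a leaf $v$ to a vertex $w$, and join $w$ to two vertices $a$ and $b$. To
obtain $\Gamma$, add two parallel edges between $a$ and $b$. To obtain
$\Gamma'$, add a loop at $a$ and a loop at $b$. All edges have length one.

On either graph, a continuous function $U(x)$ of the distance
$x\in[0,\frac52]$ from $v$ satisfies the Kirchhoff conditions away from $v$
precisely when
\[
  U'(1-)=2U'(1+),\qquad U'(2-)=2U'(2+),\qquad U'(\tfrac52)=0 .
\]
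Consider $u_{tt}-u_{xx}+u^3=0$ with zero initial data and prescribed Dirichlet
data at $v$. The solution of the above problem on $[0,\frac52]$ lifts to both
graphs, and by uniqueness it is the solution on each. The DtN maps of $\Gamma$
and $\Gamma'$ therefore coincide for all times, although the graphs are not
isometric.

Driving the boundary from rest only produces functions of the distance from
$v$. The trains of Section~\ref{sec:tree} treat every edge differently, which
is why the mass spectrum separates $\Gamma$ from $\Gamma'$.

\appendix

\section{Proof of Lemma~\ref{lem:phase}}\label{app:phase}

(a) By symmetry we may take $p,q\ge0$. We follow the solution from $(p,q)$ to
the next peak, where $u=1+O(|h|)$. Note that $h=O(\varepsilon^2)$. The function
$v=u+u'$ is positive and satisfies $(\log v)'=1-2u^3/v$. Hence
\[
  \tau=\log\frac1\varepsilon+\int\frac{2u^3}{v}\,dz+O(\varepsilon^2).
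\]
Put $\varrho=\varepsilon^{1/3}$. Where $u\le\varrho$, we have
$u\le v\le C\varrho$ and $(\log v)'\ge\frac12$. This part of the integral is at
most $2\int v^2\,dz=O(\varrho^2)$.

Where $u\ge\varrho$, put $\eta=u'/u$. Then $\eta^2=1-u^2+h/u^2$ and
\[
  \eta'=-u^2-h/u^2=-u^2\bigl(1+O(\varepsilon^{2/3})\bigr).
\]
On this part $\eta$ decreases from $1+O(\varrho^2)$ to $0$, and
$2u^3/v=2u^2/(1+\eta)$. Its contribution is therefore
\[
  \int_0^1\frac{2\,d\eta}{1+\eta}+O(\varepsilon^{2/3})
  =\log4+O(\varepsilon^{2/3}).
\]

(b) Since $p^2-p^4=q^2-h$, both $|p|$ and the height of the peak are
$1+O(\delta)$. Between them $|u''|=1+O(\delta)$, which gives the formula for
$\tau$.

(c) We have $T=2\tau$ at the minimum of $|u|$, where
$\varepsilon=|h|^{1/2}(1+O(|h|))$. Thus (a) gives the expansion of $T$. Let
\[
  A(h)=\int_0^T(u')^2\,dz=2\int_{\min|u|}^{\max|u|}\sqrt{h+u^2-u^4}\,du .
\]
This function is continuous at $h=0$, with $A(0)=\frac23$, and $A'=T/2$ for
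$h\ne0$. Hence
\[
  A=\frac23+\frac h2\Bigl(\log\frac{16}{|h|}+1\Bigr)+O(|h|^{4/3}).
\]
The two identities preceding \eqref{virial} also hold between consecutive
peaks, and they give $\int_0^Tu^4=2A-hT=\frac43+h+O(|h|^{4/3})$. The integral
over $[0,T/2]$ is half of this.

(d) The functions $T$ and $\int_0^Tu^2$ are positive and continuous on
$(-\frac14,0)\cup(0,\infty)$. As $h\to-\frac14$, both have finite positive
limits. As $h\to\infty$, scaling shows that they are of order $h^{-1/4}$ and
$h^{1/4}$, respectively. As $h\to0$, we have $\int_0^Tu^2\to2$. Both assertions
follow. \qed

\section{Proof of Lemma~\ref{lem:finite}}\label{app:omin}

Here ``definable'' means definable in the structure $\R_{\mathrm{an,exp}}$,
which is o-minimal \cite{DMM}. We use the following facts.
\begin{itemize}
\item[(F1)] If $F(a,\xi)$ is semialgebraic, then
  $a\mapsto\int F(a,\xi)\,d\xi$ is definable on the set where the integral
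  converges absolutely \cite{CLR,CM}.
\item[(F2)] For every finite $N$, a definable set is a finite union of $C^N$
  cells, which are connected $C^N$ submanifolds \cite{DM}.
\item[(F3)] In a definable family of subsets of $\R$, the finite members have
  uniformly bounded cardinality. A definable subset of $\R^2$ with empty
  interior has only finitely many infinite vertical fibres \cite{vdD}.
\end{itemize}

\emph{Step 1: all types fit into one definable family.} We describe a solution
by its data $(p,q)$ at all ends. The Kirchhoff conditions are linear in these
data. On an edge that carries a periodic wave, remove $n_e$ intervals of length
$2T$. What remains is shorter than $2T$ and consists of at most five arcs on
which $u$ is monotone. An edge that carries part of a soliton has at most two
such arcs, and constant solutions are elementary.

The length and the mass of a monotone arc are
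\[
  \int\frac{du}{\sqrt{h+u^2-u^4}}\qquad\text{and}\qquad
  \int\frac{u^2\,du}{\sqrt{h+u^2-u^4}},
\]
with limits that depend semialgebraically on the data. By (F1) they are
definable, and so are $T$ and $\int_0^Tu^2$. The condition that the pieces have
total length $\mu\ell_e$, and the formula for the total mass, are affine in
$n_e$. They remain meaningful and definable when $n_e$ is a real variable.

Hence there is a definable set of triples $(n,\mu,\cQ)$ whose fibre over each
integer vector $n$ is
\[
  B_n=\{(\mu,\cQ(\Phi)):\ \Phi\text{ is a solution of type }n\}.
\]
By (F3), there is $C_*$, independent of $n$ and $\mu$, such that each vertical
fibre of $B_n$ is either infinite or has at most $C_*$ points.

\emph{Step 2: $B_n$ has empty interior.} Let $Z_n$ be the definable set of
pairs consisting of $\mu$ and the data of a solution of type $n$. Decompose it
into $C^N$ cells with $N\ge2$ larger than its dimension. On each cell, the
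solution $\Phi\in H^1(\Gamma)$ is a $C^N$ function of the point, by smooth
dependence for ordinary differential equations. It is a critical point of
\[
  S=\int_\Gamma\bigl((\Phi')^2+\mu^2\Phi^2-\Phi^4\bigr)\,dx
\]
at fixed $\mu$. Therefore $dS=2\mu\cQ\,d\mu$ on the cell. Taking the exterior
derivative gives $d\cQ\wedge d\mu=0$. Thus the map $(\mu,\cQ)$ has rank at most
one, and its image has measure zero by Sard's theorem.

So $B_n$ has empty interior. By (F3), only finitely many of its vertical fibres
are infinite. \qed

\end{document}
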